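\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Rigidity of von Neumann's continuous geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

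\begin{abstract}
Von Neumann built a continuous geometry from every division ring $Q$ by completing $\varinjlim M_{2^n}(Q)$ in the rank metric. We solve the isomorphism problem for these geometries when $Q$ ranges over the irreducible continuous rings with infinite centre and spectral gap. This class contains the free skew fields of characteristic zero and rank at least two, and the Murray--von Neumann algebras of II$_1$ factors without property $\Gamma$. In particular, such free skew fields of different ranks give non-isomorphic geometries.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be an irreducible continuous ring and let $K$ be its centre. The basic examples are the division rings and the Murray--von Neumann algebras $S(\cM)$ of operators affiliated with factors $\cM$ of type II$_1$. The principal right ideals of $Q$ form a continuous geometry. For geometries of order at least three, every lattice isomorphism comes from a ring isomorphism \cite[Part II, Theorem 4.2]{Neu60}.

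Two families of non-discrete continuous geometries go back to the 1930s. The first consists of the projection lattices of II$_1$ factors. Confirming a conjecture of Mori \cite{Mori}, Ayupov and Kudaybergenov \cite[Theorem 1.4]{AK} proved that every ring isomorphism from $S(\cM)$ onto $S(\cN)$ is similar to a real $\ast$-isomorphism. So a geometry of this family remembers the factor from which it was built.

The second family was introduced by von Neumann \cite{Neu36}. Denote by $Q_\infty$ the completion, in the rank metric, of the inductive limit
$$
Q\subset M_2(Q)\subset M_4(Q)\subset\cdots,\qquad x\mapsto \operatorname{diag}(x,x),
$$
and by $CG(Q)$ the lattice of its principal right ideals. Von Neumann took $Q$ to be a division ring, but the construction makes sense for every $Q$. The ring $Q_\infty$ contains the commuting subrings $Q$ and $K_\infty$, and they generate a dense subring. For this family the corresponding problem is the following.

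\begin{ques}\label{ques}
How much of $Q$ does the geometry $CG(Q)$ remember? What do the ring isomorphisms from $Q_\infty$ onto $Q'_\infty$ look like?
\end{ques}

The centre $K$ is an invariant, since it is also the centre of $Q_\infty$ (see \cite{Hal}). The other results that we know of show that information is lost. The ring $Q_\infty$ does not depend on the sizes of the matrices used \cite{Hal}, and much more general inductive systems give the same ring (Ara and Claramunt \cite{AC}, Jiang \cite{Jiang}). Dawkins and Halperin \cite{DH} showed that $Q_\infty\cong K_\infty$ for every division ring $Q$ of finite dimension over $K$. Elek \cite{Elek} found $\C_\infty$ again as the continuous ring of the lamplighter group. We know of no earlier theorem that recovers a noncommutative division ring from its geometry $CG(Q)$.

We answer Question~\ref{ques} for the rings with the following property. Let $d$ be the dimension function on finitely generated right submodules of $Q^m$, normalized by $d(Q)=1$. For such submodules, and for a finite set $F\subset Q$ acting on $Q^m$ from the left, put
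$$
\dist(W,W')=d(W+W')-d(W\cap W'),\qquad
\partial_F W=\sum_{u\in F}\big(d(uW+W)-d(W)\big).
$$

\begin{definition}\label{gapdef}
The ring $Q$ has \emph{spectral gap} if there are a finite set $F\subset Q$ and a constant $\gamma$ with this property: for every $m$ and every finitely generated submodule $W\subset Q^m$ there is a linear subspace $L\subset K^m$ such that $\dist(W,LQ)\le \gamma\,\partial_FW$.
\end{definition}

The paper is arranged as follows. Section 2 collects the facts about dimension and rank that we need.

In Section 3 we show that spectral gap is common. For a bi-ordered group $G$, let $K(G)$ be the division subring generated by $K[G]$ in the Malcev--Neumann series ring $K((G))$. If $G=F_n$ is a free group, this is the free skew field of rank $n$ \cite{Lewin}.

\begin{theorem}\label{gap}
The following rings have spectral gap:
\begin{itemize}
\item[(a)] $S(\cM)$, for every II$_1$ factor $\cM$ without property $\Gamma$;
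\item[(b)] $K(G)$, for every field $K$ of characteristic zero and every countable bi-ordered group $G$ which is not inner amenable. The centre of this division ring is $K$.
\end{itemize}
\end{theorem}

In Section 4 we prove an intertwining theorem. It needs spectral gap on one side only.

\begin{theorem}\label{intertwine}
Let $Q$ and $Q'$ be irreducible continuous rings with infinite centres, and let $Q$ have spectral gap. Let $Q$ act on $Q'_\infty$ from the left through a ring isomorphism $\Phi:Q_\infty\to Q'_\infty$. Then there is a non-zero $Q$-$Q'$-bimodule $Y$, finitely generated and projective over $Q'$, such that $Y\otimes_{Q'}Q'_\infty$ is a direct summand of some $(Q'_\infty)^m$ as a $Q$-$Q'_\infty$-bimodule. In particular, $Q$ embeds into a ring Morita equivalent to $Q'$.
\end{theorem}

Section 5 contains the proof of the main result and of its corollaries.

\begin{theorem}\label{main}
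Let $Q$ and $Q'$ be irreducible continuous rings with spectral gap and with infinite centres $K$ and $K'$.
\begin{itemize}
\item[(a)] The geometries $CG(Q)$ and $CG(Q')$ are isomorphic if and only if $Q'$ is Morita equivalent to $Q\otimes_K C$ for some finite-dimensional central simple $K$-algebra $C$.
\item[(b)] Suppose that $Q$ and $Q'$ are division rings and that $K$ is algebraically closed. Then for every ring isomorphism $\Phi:Q_\infty\to Q'_\infty$ there are an invertible element $a\in Q'_\infty$ and ring isomorphisms $\theta:Q\to Q'$ and $\psi:K_\infty\to K'_\infty$ such that
$$
\Phi(xy)=a\,\theta(x)\psi(y)\,a^{-1},\qquad x\in Q,\ y\in K_\infty .
$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{skew}
Let $K$ be any field of characteristic zero.
\begin{itemize}
\item[(a)] If $G$ and $H$ are as in Theorem~\ref{gap}(b), then the conclusion of Theorem~\ref{main}(b) holds for $Q=K(G)$ and $Q'=K(H)$. Hence $CG(K(G))\cong CG(K(H))$ if and only if $K(G)\cong K(H)$.
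\item[(b)] The geometries $CG(K(F_n))$, $2\le n<\infty$, of the free skew fields are pairwise non-isomorphic.
\item[(c)] There are continuum many division rings with centre $K$, countably generated over $K$, whose geometries are pairwise non-isomorphic.
\end{itemize}
\end{corollary}

\begin{corollary}\label{factors}
Let $\cM$ and $\cN$ be II$_1$ factors without property $\Gamma$. Then $CG(S(\cM))\cong CG(S(\cN))$ if and only if $\cM$ is real $\ast$-isomorphic to an amplification $\cN^t$, $t>0$.
\end{corollary}

Corollary~\ref{skew}(b) is an algebraic form of the free group factor problem. Its answer is opposite to the one announced in \cite{OA} for the factors $L(F_n)$. In Theorem~\ref{main} the gap is needed on both sides, because $K$ has spectral gap and $(K_\infty)_\infty\cong K_\infty$. We do not know whether free skew fields of positive characteristic have spectral gap.

Theorem~\ref{main} is modelled on Popa's theorem on the uniqueness of McDuff decompositions \cite{Popa}, and the first step of our proof is his spectral gap argument. The rest of his proof uses conditional expectations and convexity in Hilbert space, which are not available for the rank metric. We replace them by a linear selection lemma (Lemma~\ref{selection}) and by the realization of a Hankel matrix of finite rank, as in \cite{Fliess}. Questions on approximately linear maps in the rank metric were raised by Kazhdan and Ziegler \cite{KZ}. We also use Flanders' argument on spaces of matrices of bounded rank \cite{Fl}, filtrations of Harder--Narasimhan type, and the variational method of Kempf and Ness \cite{KN}. The passage from unitary spectral gap to expansion of subspaces is due to Lubotzky and Zelmanov \cite{LZ}. Inner amenability was brought to bear on $S(L(G))$ by Schneider \cite{Sch}.

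\section{Preliminaries}

\subsection{Spaces and dimension}
Our references for this subsection are \cite{Neu60} and \cite{Good}. An irreducible continuous ring $Q$ is simple, regular, and left and right self-injective. It has a unique rank function and is complete in the rank metric. The ring $Q_\infty$ is again of this kind. \emph{From now on all centres are infinite fields.}

A \emph{space} over $Q$ is a finitely generated projective right $Q$-module. A \emph{subspace} is a finitely generated submodule, and a \emph{map} is a module homomorphism. We use the following facts freely.
\begin{itemize}
\item Subspaces are direct summands. Images and preimages of subspaces are subspaces. The subspaces of a space form a complete lattice whose meets are intersections, and taking images preserves joins.
\item The dimension $d$ is additive and is continuous along monotone nets. A space $X$ embeds into $X'$ if and only if $d(X)\le d(X')$.
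\item Put $\rk x=d(\im x)$. The maps between two spaces are complete for the metric $\rk(x-x')$. The subspaces of a space are complete for the metric $\dist$.
\item For a unital inclusion $P\subset\cR$ of irreducible continuous rings, the functor $E\mapsto \wh E=E\otimes_P\cR$ is exact and preserves dimension.
\end{itemize}
Given a map $x:X\to X'$ and subspaces $X_0\subset X$ and $X_1\subset X'$, we write $x[X_0,X_1]$ for the induced map $X_0\to X'/X_1$. For a unital $K$-algebra $A$, an \emph{$A$-space} is a space $X$ with a unital $K$-algebra homomorphism $A\to \End(X)$.

\subsection{Supermodular functions}
A function $f$ on a lattice of subspaces is \emph{supermodular} if $f(W\cap W')+f(W+W')\ge f(W)+f(W')$.

\begin{lemma}\label{max}
Let $f$ be a supermodular Lipschitz function on a non-empty family of subspaces of a space, closed under meets and joins of non-empty subfamilies. Then $f$ attains its supremum, and there is a smallest maximizer.
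\end{lemma}

\begin{proof}
Let $\mu=\sup f$. Then $f(W\cap W')\ge f(W)+f(W')-\mu$. Choose $W_k$ with $f(W_k)\ge\mu-2^{-k}$. By continuity, $f(\bigcap_{k\ge j}W_k)\ge \mu-2^{1-j}$. These intersections increase with $j$, so their join is a maximizer. The same inequality shows that the maximizers are closed under finite meets. By continuity they are closed under all meets.
\end{proof}

Let $P\subset \cR$ be as above and let $E$ be a space over $P$. A subspace $W\subset \wh E$ is called \emph{$\eta$-thin}, respectively \emph{$\eta$-thick}, if for all subspaces $L\subset E$
$$
d(W\cap \wh L)\le \eta\, d(L),\qquad\text{respectively}\qquad \codim(W+\wh L)\le\eta\codim L .
$$
Both properties pass to direct sums. To see this, compare $L\subset E\oplus E'$ with $L\cap E$ and with the projection of $L$ to $E'$.

\begin{lemma}\label{trim}
Let $W\subset\wh E$ and $0<\lambda<1$. The function $L\mapsto d(W\cap\wh L)-\lambda d(L)$ has a smallest maximizer. For every maximizer $L$:
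\begin{itemize}
\item[(a)] the image of $W$ in $\wh E/\wh L$ is $\lambda$-thin, and $d(L)\le d(W)/\lambda$;
\item[(b)] $W\cap\wh L$ is $(1-\lambda)$-thick in $\wh L$, and $\codim L\le \codim W/(1-\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function is supermodular, so Lemma~\ref{max} applies. Comparing $L$ with the subspaces containing it, and with $0$, gives (a). Comparing $L$ with the subspaces contained in it, and with $E$, gives (b).
\end{proof}

\subsection{Linear families of maps of bounded rank}
The next lemma is the continuous form of Flanders' argument \cite{Fl}.

\begin{lemma}\label{fland}
Let $\cV$ be a $K$-linear family of maps $X\to X'$ of rank at most $r$, and let $u\in \cV$.
\begin{itemize}
\item[(a)] $\rk u+\rk v[\ker u,\im u]\le r$ for every $v\in \cV$.
\item[(b)] There are subspaces $X_0\subset \ker u$ and $X_1\supset\im u$ such that $\codim X_0\le r$, $d(X_1)\le r$ and $\cV X_0\subset X_1$.
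\end{itemize}
\end{lemma}

\begin{proof}
(a) Restrict to a subspace of $X$, project onto a subspace of $X'$, and make suitable identifications. We may then assume that
$$
u=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad v=\begin{pmatrix}v_{11}&v_{12}\\ v_{21}&1\end{pmatrix},
$$
where the diagonal blocks have dimensions $\rk u$ and $\rk v[\ker u,\im u]$. Put $w=v_{11}-v_{12}v_{21}$. For $\lambda\ne0$ the kernel of $u+\lambda v$ is isomorphic to the kernel of $1+\lambda w$. The latter kernels are independent for distinct $\lambda\in K$. As $K$ is infinite, their dimensions have infimum $0$. This proves (a).

(b) Let $\cV_1$ be the family of maps $v[\ker u,\im u]$, and let $r_1$ be the supremum of their ranks. By (a), $r_1\le r-\rk u$. Choose $u_1\in\cV_1$ with $\rk u_1\ge r_1/2$, and repeat the construction with $\cV_1$ and $u_1$. We obtain maps $u_j$ and numbers $r_j$ with $r_{j+1}\le r_j-\rk u_j\le r_j/2$. Hence $\rk u+\sum_j\rk u_j\le r$. Let $X_0$ be the meet of the successive kernels, and let $X_1$ be the join of the preimages in $X'$ of the successive images. For $v\in\cV$ we have $\rk v[X_0,X_1]\le r_j$ for all $j$. So $vX_0\subset X_1$.
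\end{proof}

We often combine this lemma with the following observation. Let $X$ and $X'$ be $A$-spaces, and let $g:X\to X'$ be a map with $(gy-yg)X_0\subset X_1$ for all $y\in A$. Denote by $\Gamma_g(X_0)$ the graph of $g|_{X_0}$. Then the invariant subspace $U$ generated by $\Gamma_g(X_0)$ satisfies
\begin{equation}\label{graph}
\Gamma_g(X_0)\subset U\subset \Gamma_g(X)+(0\oplus X_1).
\end{equation}

\subsection{The ring $P_\infty$}
Let $P$ be an irreducible continuous ring with centre $K$. For a space $E$ over $P$, the ring $K_\infty$ acts on $\wh E=E\otimes_PP_\infty$ by left multiplication in the second factor.

\begin{lemma}\label{rational}
Every subspace $W\subset \wh E$ invariant under all the algebras $M_{2^n}(K)$ has the form $\wh L$ with $L\subset E$. The commutant of $K_\infty$ in $P_\infty$ is $P$, and the centre of $P_\infty$ is $K$.
\end{lemma}

\begin{proof}
We may assume that $E=P^m$. Given $\varepsilon>0$, choose $N=2^n$ and a subspace $W'$ defined over $M_N(P)$ with $\dist(W,W')<\varepsilon$. Let $e_{ij}$ be the matrix units of $M_N(K)$. For a subspace $U\subset \wh E$ put
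$$
\gr_jU=e_{1j}\big(U\cap(e_{11}+\dots+e_{jj})\wh E\big).
$$
Then $\sum_jd(\gr_jU)=d(U)$. Applying this to $W+W'$ and $W\cap W'$, we get $\sum_j\dist(\gr_jW,\gr_jW')<\varepsilon$. Now $\gr_jW=e_{11}W$, and $\gr_jW'=e_{11}\wh L_j$ for some $L_j\subset E$. So for some $j$
$$
\dist(W,\wh L_j)=N\dist(e_{11}W,e_{11}\wh L_j)<\varepsilon .
$$
The subspaces of $E$ are complete for $\dist$, and the first claim follows. Apply it to the graph of an element commuting with $K_\infty$ to get the second claim, which implies the third.
\end{proof}

\subsection{Isotypic spaces}
Let $X$ be an $A$-space with $d(X)=1$. We call $X$ \emph{split} if for every $m$:
\begin{itemize}
\item[(S1)] every invariant subspace of $X^m$ has an invariant complement;
\item[(S2)] if $U,U'\subset X^m$ are invariant and $d(U)\le d(U')$, then $U$ embeds into $U'$ as an $A$-space.
\end{itemize}
An $A$-space is \emph{$X$-isotypic} if it embeds into some $X^m$. If $X$ is split, then finite direct sums and subquotients of isotypic spaces are isotypic, and isotypic spaces of equal dimension are isomorphic. For example, $Q$ is a split $Q$-space over $Q$. Indeed, $Q$ is simple with centre $K$, so the sub-bimodules of $Q^m$ are the modules $LQ$ with $L\subset K^m$.

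\begin{lemma}\label{canon}
Let $X$ be split and let $Z$ be an $A$-space. Consider the pairs $U''\subset U'$ of invariant subspaces of $Z$ such that $U'/U''$ is $X$-isotypic. Then $d(U'/U'')$ attains its supremum at a pair which is invariant under all automorphisms of the $A$-space $Z$.
\end{lemma}

\begin{proof}
We first show that an $A$-space $Z'$ is isotypic in each of two cases. Fix $m\ge d(Z')$.

Suppose that $Z'$ is a join of isotypic subspaces. Then it is the join of an independent sequence of isotypic subspaces $C_k$. By (S1) and (S2) there are pairwise orthogonal idempotents $e_k\in\End(X^m)$, commuting with $A$, such that $e_kX^m\cong C_k$. The series of the resulting maps $X^m\to C_k$ converges in rank. Its sum is a surjection onto $Z'$, so $Z'$ is isotypic.

Suppose next that the $A$-maps from $Z'$ to isotypic spaces separate points. Then there are invariant subspaces $Z'=N_0\supset N_1\supset\cdots$ with zero intersection and with isotypic quotients $Z'/N_k$. Put $C_k=N_{k-1}/N_k$ and choose $e_k$ as before. By (S1), the quotient map $N_{k-1}\to C_k$ extends to an $A$-map $Z'\to C_k\cong e_kX^m$. The sum of these maps embeds $Z'$ into $X^m$.

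It follows that our pairs, viewed as subspaces $U'\oplus U''$ of $Z\oplus Z$, are closed under joins and meets. The function $d(U')-d(U'')$ is modular on them. By Lemma~\ref{max} it has a smallest maximizer, which is preserved by every automorphism.
\end{proof}

\subsection{Consequences of spectral gap}

\begin{lemma}\label{gapcons}
Let $Q$ have spectral gap, with $F$ and $\gamma$ as in Definition~\ref{gapdef}.
\begin{itemize}
\item[(a)] For every $y\in Q_\infty$ we have $\inf_{y'\in K_\infty}\rk(y-y')\le\gamma\sum_{u\in F}\rk[u,y]$. In particular, the commutant of $Q$ in $Q_\infty$ is $K_\infty$.
\item[(b)] $Q_\infty$ is a split $Q$-space over $Q_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By density we may assume that $y\in M_N(Q)$. Let $W\subset Q^{2N}$ be the graph of $y$. Then $\partial_FW=N\sum_u\rk[u,y]$, where $\rk$ is the normalized rank of $Q_\infty$. Choose $L\subset K^{2N}$ by Definition~\ref{gapdef}. Put $\alpha=\dim L-d(W\cap LQ)$ and $\beta=N-d(W\cap LQ)$, so that $\alpha+\beta\le\gamma\,\partial_FW$.

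Let $L_0=L\cap(0\oplus K^N)$. As $L_0Q\cap W=0$, we have $\dim L_0\le\alpha$. A complement of $L_0$ in $L$ lies in the graph of some $y'\in M_N(K)$. Then $y=y'$ on a subspace of dimension at least $N-\beta-\alpha$. This proves (a).

(b) Subspaces of $(Q_\infty)^m$ defined over $M_N(Q)$ correspond to subspaces of $Q^{mN}$, with all dimensions multiplied by $N$. They are dense among all subspaces, and $\partial_F$ is continuous. Hence a $Q$-invariant subspace of $(Q_\infty)^m$ is a limit of subspaces defined over $K_\infty$. By completeness it is the image of an idempotent of $M_m(K_\infty)$. This gives (S1), and (S2) follows from the comparability of such idempotents.
\end{proof}

\section{Spectral gap in Murray--von Neumann algebras}

This section is devoted to Theorem~\ref{gap}. Let $(\cM,\tau)$ be a II$_1$ factor, and suppose that there are a finite set $F$ of unitaries and a constant $c$ such that
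\begin{equation}\label{poincare}
\|x-\tau(x)\|_2^2\le c\sum_{u\in F}\|[u,x]\|_2^2,\qquad x\in\cM .
\end{equation}
By Connes \cite[Theorem 2.1]{Connes}, this holds if $\cM$ does not have property $\Gamma$. A non-trivial group $G$ is not inner amenable precisely when \eqref{poincare} holds in $\cM=L(G)$ with some $F\subset G$ (see \cite{Effros}).

Subspaces of $S(\cM)^m$ correspond to projections in $M_m(\cM)$. Their dimension is given by the trace $\Tr$ normalized by $\Tr(1)=m$, which also defines $\|\cdot\|_2$ on $M_m(\cM)$. Let $\E:M_m(\cM)\to M_m(\C)$ be $\tau$ applied entrywise. In this section the words thin and thick refer to the inclusion $\C\subset S(\cM)$.

\begin{lemma}\label{balance}
Let $W\subset S(\cM)^m$ be $\frac12$-thin. Then there is $g\in GL_m(\C)$ such that the projection $p'$ onto $gW$ satisfies $\E(p')\le\frac34$.
\end{lemma}

\begin{proof}
Let $p$ be the projection onto $W$. For $L\subset \C^m$, with orthogonal projection $q_L$, put
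$$
T_L=p(1-q_L)p+1-p .
$$
The kernel of $T_L$ has dimension $d(W\cap\wh L)\le\frac12\dim L$, and $T_0=1$. The function $L\mapsto\Tr 1_{[0,\delta]}(T_L)$ is upper semicontinuous, and it decreases to the dimension of the kernel as $\delta\downarrow0$. Grassmannians are compact, so there is $\delta\in(0,1)$ with
\begin{equation}\label{small}
\Tr 1_{[0,\delta]}(T_L)\le\tfrac23\dim L\qquad\text{for all }L .
\end{equation}

For an invertible $h\in M_m(\C)$ with $0\le h\le1$, put $H=php+1-p$ and
$$
\varphi(h)=\Tr\log H-\tfrac34\log\det h .
$$
Let $\mu_1\le\dots\le\mu_m$ be the eigenvalues of $h$, and let $L_j$ be spanned by the first $j$ eigenvectors. Then $H\ge\mu_{j+1}T_{L_j}$ for $0\le j<m$. Let $\sigma(s)$, $0<s<m$, be the increasing eigenvalue function of $H$. By \eqref{small}, $\sigma(s)\ge\delta\mu_{j+1}$ for $s>\frac23j$. Also $\sigma(s)=1$ for $s>m/2$, because $H\le 1$ and $\Tr p\le m/2$. Therefore
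$$
\Tr\log H\ge\tfrac23\sum_{j=1}^m\log(\delta\mu_j),\qquad
\varphi(h)\ge\tfrac23m\log\delta-\tfrac1{12}\log\det h .
$$
So $\varphi(h)\to\infty$ as $\det h\to0$, and $\varphi$ attains its minimum at some $h$.

Put $g=h^{1/2}$. The projection onto $gW$ is $p'=gpH^{-1}pg$. For a positive $b\in M_m(\C)$ and small $t>0$, the matrix $h-tgbg$ lies in the domain of $\varphi$. Differentiating at $t=0$ gives $-\Tr(bp')+\frac34\Tr b\ge0$. As $b$ is arbitrary, $\E(p')\le\frac34$.
\end{proof}

\begin{lemma}\label{expand}
Let $W\subset S(\cM)^m$ be a subspace, and let $L\subset\C^m$ be any maximizer of $d(W\cap\wh L)-\frac12\dim L$. Then $\dist(W,\wh L)\le16c\,\partial_FW$.
\end{lemma}

\begin{proof}
First let $W$ be $\frac12$-thin, and take $g$ and $p'$ from Lemma~\ref{balance}. The matrix $g$ commutes with $F$, so $\partial_F(gW)=\partial_FW$. For $u\in F$ the operator $up'u^*-p'$ has norm at most $1$ and rank at most $\dist(ugW,gW)$. Hence $\sum_u\|[u,p']\|_2^2\le2\partial_FW$. Applying \eqref{poincare} entrywise, we get
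\begin{equation}\label{thinbound}
\tfrac14d(W)\le\Tr\big(\E(p')-\E(p')^2\big)=\|p'-\E(p')\|_2^2\le2c\,\partial_FW .
\end{equation}

Now let $W$ be arbitrary. Let $W_1$ be its image in $S(\cM)^m/\wh L$, and let $W_2$ be the orthogonal complement of $W\cap\wh L$ in $\wh L$. By Lemma~\ref{trim}, $W_1$ is $\frac12$-thin and $W\cap \wh L$ is $\frac12$-thick. Taking orthogonal complements, we see that $W_2$ is $\frac12$-thin.

For a unitary $u$ we have $d(uW+W)-d(W)=d(W)-d(uW\cap W)$. The first expression does not increase on passing to the quotient by $\wh L$. The second does not increase on intersecting with $\wh L$. Orthogonal complementation exchanges the two. Thus $\partial_FW_i\le\partial_FW$ for $i=1,2$, and \eqref{thinbound} gives
$$
\dist(W,\wh L)=d(W_1)+d(W_2)\le16c\,\partial_FW .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Part (a) is contained in Lemma~\ref{expand}.

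(b) The group $G$ is locally indicable. By \cite{JL}, the division closure of $\C[G]$ in $S(L(G))$ is a Hughes-free division ring of fractions. So is $\C(G)$, and by Hughes' uniqueness theorem \cite{Hughes} the two are isomorphic over $\C[G]$. Thus $\C(G)\subset S(L(G))$. Fix $F\subset G$ and $c$ satisfying \eqref{poincare}.

A subspace $W\subset K(G)^m$ is defined over $k(G)$ for some finitely generated subfield $k\subset K$. Embed $k$ into $\C$, and extend scalars from $k(G)$ to $\C(G)$. Let $L\subset \C^m$ be the smallest maximizer in Lemma~\ref{expand}. The group $\operatorname{Aut}(\C/k)$ acts on $\C(G)$ coefficientwise and preserves $W$. Hence it preserves $L$, and so $L$ is defined over $k$. Extension of scalars does not change dimensions. Therefore the inequality of Definition~\ref{gapdef} holds for $K(G)$ with $\gamma=16c$. Applied to the graph of a central element, it shows that the centre is $K$.
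\end{proof}

\section{Almost commuting subalgebras}

We now prove Theorem~\ref{intertwine} through a sequence of lemmas. Let $P$ be an irreducible continuous ring with centre $K$, and put $\cR=P_\infty$ and $\cT=K_\infty$. Elements of $\cR$ are viewed as maps of the space $\cR$. Define
$$
\nu(x)=\sup_{y\in\cT}\rk[x,y],\qquad x\in\cR .
$$
Note that $\nu(x)\le2\rk(x-b)$ for every $b\in P$.

We use one more elementary fact. Let $L\subset P\oplus P$ be a subspace, and call its projection to the first summand its \emph{domain}. This projection splits, so there is $b\in P$ with $(\xi,b\xi)\in L$ for all $\xi$ in the domain. We call $b$ a \emph{selection} of $L$. It is then a selection of $\wh L$ as well.

\begin{lemma}\label{near}
If $\nu(g)\le r$, then $\rk(g-b)\le2r$ for some $b\in P$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{fland} to the family $\{[g,y]:y\in\cT\}$ to get $X_0$ and $X_1$. By Lemma~\ref{rational}, the $\cT$-invariant subspace $U$ in \eqref{graph} has the form $\wh L$. A selection $b$ of $L$ satisfies $(g-b)X_0\subset X_1$.
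\end{proof}

Our aim is to choose $b$ linearly in $g$. The first step is to differentiate at an almost extremal element.

\begin{lemma}\label{first}
Let $\cV\subset\cR$ be a $K$-linear subspace, let $r=\sup_{h\in\cV}\nu(h)$, and let $\delta>0$. There are subspaces $X_0,X_1\subset\cR$ with $\codim X_0\le3r$ and $d(X_1)\le3r$ that have the following property. For every $h\in \cV$ there is $b\in P$ with
$$
\rk\,(h-b)[X_0,X_1]\le4\delta .
$$
\end{lemma}

\begin{proof}
Choose $g\in\cV$ and $y_0\in\cT$ such that $u=[g,y_0]$ has rank greater than $r-\delta$. By Lemma~\ref{near}, subtracting an element of $P$ from $g$ gives an element $g_0$ with $\rk g_0\le2r$. It satisfies $[g_0,y]=[g,y]$ for $y\in\cT$. Put
$$
X_0=\ker u\cap\ker g_0,\qquad X_1=\im u+\im g_0 .
$$

Fix $h\in\cV$, and define $G:\cR^2\to\cR^2$ by $G(\xi',\xi)=(g_0\xi'+h\xi,\,g_0\xi)$. For $y\in\cT$ put $v=[g,y]$ and $w=[h,y]$. By Lemma~\ref{fland}(a), applied to the family $[\cV,y]$,
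$$
\rk[G,y]=\rk\begin{pmatrix}v&w\\0&v\end{pmatrix}=2\rk v+\rk w[\ker v,\im v]\le2r .
$$
Lemma~\ref{fland}(b) now gives $Z_0\subset\ker[G,y_0]$ and $Z_1\supset\im[G,y_0]$ such that
$$
\codim Z_0\le2r,\qquad d(Z_1)\le2r,\qquad [G,y]Z_0\subset Z_1\quad(y\in\cT).
$$
Let $U_0$ be the projection of $Z_0$ to the second coordinate, and put $U_1=\{\zeta:(\zeta,0)\in Z_1\}$. Both $U_0$ and $Z_0\cap(\cR\oplus0)$ lie in $\ker u$. Both $U_1$ and the projection of $Z_1$ to the second coordinate contain $\im u$. Counting dimensions, we obtain
\begin{equation}\label{delta}
d(\ker u/U_0)\le2\delta,\qquad d(U_1/\im u)\le2\delta .
\end{equation}

By \eqref{graph} and Lemma~\ref{rational} there is $L\subset P^4$ with
$$
\Gamma_G(Z_0)\subset\wh L\subset\Gamma_G(\cR^2)+(0\oplus Z_1).
$$
Put $L'=\{(\xi,\zeta):(\xi',\xi,\zeta,0)\in L\text{ for some }\xi'\}$, and let $b$ be a selection of $L'$. By exactness, $\wh{L'}$ is obtained from $\wh L$ by the same rule.

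Let $\xi\in U_0\cap\ker g_0$, and choose $\xi'$ with $(\xi',\xi)\in Z_0$. Then $(\xi',\xi,g_0\xi'+h\xi,0)\in\wh L$, so $\xi$ is in the domain of $\wh{L'}$. Hence $(\xi'',\xi,b\xi,0)\in\wh L$ for some $\xi''$. It follows that $(b\xi-g_0\xi''-h\xi,\,0)\in Z_1$. Thus
$$
(h-b)(U_0\cap\ker g_0)\subset U_1+\im g_0 ,
$$
and the lemma follows from \eqref{delta}.
\end{proof}

The next lemma will allow us to reconstruct $b$ from $b[X_0,X_1]$ by a linear formula.

\begin{lemma}\label{decode}
Let $s>0$ and $0<\eta<1$.
\begin{itemize}
\item[(a)] Let $X_0\subset\cR$ be a subspace with $\codim X_0\le s$. There are $e\in P$, $y\in\cT$, $q,w\in X_0$ and $z\in\cR$ such that
$$
e=q+yw+z,\qquad \rk(1-e)\le s/\eta,\qquad\rk w\le s,\qquad\rk z\le3\eta s .
$$
\item[(b)] Let $X_1\subset \cR$ be a subspace with $d(X_1)\le s$. There are $e'\in P$, $y'\in\cT$ and $q',w',z'\in\cR$ such that $q'X_1=w'X_1=0$ and $e'=q'+w'y'+z'$. They satisfy the same three bounds.
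\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{trim}(b) there is $E\subset P$ with $\codim E\le s/\eta$ such that $W=X_0\cap\wh E$ is $\eta$-thick in $\wh E$. In the rest of the proof codimensions are taken in $\wh E$. We have $\codim W\le s$.

Let $\rho\le s$ be the supremum of the ranks of the maps $W\to\wh E/W$ induced by elements of $\cT$. Lemma~\ref{fland} gives $W_0\subset W\subset W_1\subset \wh E$ with $d(W/W_0)\le\rho$, $d(W_1/W)\le\rho$ and $\cT W_0\subset W_1$. By Lemma~\ref{rational} there is $L\subset E$ with $W_0\subset\wh L\subset W_1$. Thickness gives
$$
\codim W-\rho\le\codim W_1\le\codim(W+\wh L)\le\eta\codim L\le2\eta s .
$$
Hence $\codim(W+yW)\le3\eta s$ for some $y\in\cT$. Write $\wh E=W\oplus yW'\oplus Z$, where $W'\subset W$ and $y$ is injective on $W'$. Then $d(W')\le s$ and $d(Z)\le 3\eta s$. Let $e\in P$ be an idempotent with $eP=E$. Decomposing $e$ along this direct sum proves (a).

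(b) Apply (a) to the opposite ring of $\cR$ and to the left annihilator of $X_1$.
\end{proof}

\begin{lemma}\label{selection}
There is an absolute constant $\kappa$ with the following property. Let $\cV\subset\cR$ be a $K$-linear subspace with $\nu(h)\le r$ for all $h\in\cV$. Then there is a $K$-linear map $\pi:\cV\to P$ such that $\rk(h-\pi(h))\le\kappa r$ for all $h\in\cV$.
\end{lemma}

\begin{proof}
We shall find an absolute constant $\kappa_1$ and a $K$-linear map $\Lambda:\cR\to\cR$ such that
\begin{equation}\label{newton}
\rk(\Lambda h-h)\le\kappa_1r,\qquad\nu(\Lambda h)\le r/2,\qquad h\in\cV .
\end{equation}
This is enough. Indeed, apply the same statement to $\Lambda\cV$ and $r/2$, and continue. The compositions converge pointwise to a linear map $\pi$ with $\rk(h-\pi(h))\le2\kappa_1r$. Each $\pi(h)$ commutes with $\cT$, so it lies in $P$ by Lemma~\ref{rational}.

We may assume that $r>0$. Put $\delta=r/128$, $\eta=1/432$ and $s=6r$. Take $X_0$ and $X_1$ from Lemma~\ref{first}. Apply Lemma~\ref{decode}(b) to $X_1$. Then apply Lemma~\ref{decode}(a) to the subspace
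$$
X_0^*=\{\xi\in X_0:y'\xi\in X_0\},
$$
which has codimension at most $s$. Define
$$
\Lambda_1x=q'x+w'xy',\qquad\Lambda_0x=xq+yxw,\qquad\Lambda=\Lambda_0\Lambda_1 .
$$
Since $1-q=(1-e)+yw+z$, we have $\rk(\Lambda_0x-x)\le6s/\eta$. The same bound holds for $\Lambda_1$. So the first inequality in \eqref{newton} holds with $\kappa_1=72/\eta$.

Let $h\in\cV$, and let $b$ be given by Lemma~\ref{first}. The elements $q'$ and $w'$ annihilate $X_1$, so the restriction of $\Lambda_1(h-b)$ to $X_0^*$ has rank at most $8\delta$. As $q,w\in X_0^*$, we get $\rk\Lambda(h-b)\le16\delta$. Elements of $P$ commute with $y$ and $y'$. Therefore $\Lambda_1b=e'b-z'b$, and
$$
\Lambda b=e'be-e'bz-\Lambda_0(z'b).
$$
The last two terms have total rank at most $9\eta s$. Thus $\rk(\Lambda h-e'be)\le16\delta+54\eta r=r/4$. Since $e'be\in P$, we conclude that $\nu(\Lambda h)\le r/2$.
\end{proof}

The multiplicative structure enters in the next lemma, which turns an approximate inclusion into an exact bimodule.

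\begin{lemma}\label{hankel}
Let $A\subset\cR$ be a unital $K$-subalgebra with $\sup_{h\in A}\nu(h)<1/(10\kappa)$. Then there is an $A$-space $Y$ over $P$ such that the $A$-spaces $\cR$ and $\wh Y$ have isomorphic non-zero subquotients.
\end{lemma}

\begin{proof}
By Lemmas~\ref{selection} and~\ref{fland} there are $s<1/10$, a linear map $\pi_0:A\to P$ and subspaces $X_0,X_1\subset\cR$ such that
$$
\codim X_0\le s,\qquad d(X_1)\le s,\qquad (h-\pi_0(h))X_0\subset X_1\quad(h\in A).
$$
By Lemma~\ref{trim}(b) there is $E\subset P$, with $\codim E\le4s$, such that $W_0=X_0\cap\wh E$ is $\frac14$-thick in $\wh E$. By Lemma~\ref{trim}(a) there is a quotient $E'=P/L$, with $d(L)\le4s$, such that the image $W_1$ of $X_1$ in $\wh{E'}$ is $\frac14$-thin.

Let $\pi(h):E\to E'$ be induced by $\pi_0(h)$. Let $p:\cR\to\wh{E'}/W_1$ and $p':\wh{E'}\to\wh{E'}/W_1$ be the quotient maps. Then
\begin{equation}\label{compress}
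p\,h\,\xi=p'\,\pi(h)\,\xi,\qquad h\in A,\ \xi\in W_0 .
\end{equation}
Moreover $pW_0\neq0$, because $d(W_0)\ge1-5s>5s\ge d(\ker p)$.

For $h_1,\dots,h_k\in A$ consider the Hankel matrix $H=(\pi(h_ih_j)):E^k\to (E')^k$. By thickness, $HW_0^k$ has dimension at least $\frac34\rk H$. By thinness, it meets $W_1^k$ in dimension at most $\frac14\rk H$. Hence $\rk H[W_0^k,W_1^k]\ge\frac12\rk H$. By \eqref{compress}, the map $H[W_0^k,W_1^k]$ is given by the matrix $(ph_i\cdot h_j)$, so it factors through $\cR$. Therefore
\begin{equation}\label{rank2}
\rk H\le2 .
\end{equation}

Let $\Omega$ be the right $P$-module of all $K$-linear maps $A\to E'$. The algebra $A$ acts on it by $(hf)(h')=f(h'h)$. Define $\iota:E\to\Omega$ by $(\iota\xi)(h)=\pi(h)\xi$, and put $Y_0=\sum_{h\in A}h\iota(E)$. The kernel of the map $(h_1\iota,\dots,h_k\iota):E^k\to\Omega$ is an intersection of subspaces, one for each evaluation at a point of $A$. So \eqref{rank2} shows that every finitely generated submodule of $Y_0$ is a space of dimension at most $2$.

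The module $\Omega$ is isomorphic to a product of copies of $E'$, so it is injective and nonsingular. Thus $Y_0$ has a unique injective hull $Y$ in $\Omega$, namely its essential closure, and $Y$ is $A$-invariant. A maximal independent family of non-zero cyclic submodules of $Y_0$ has total dimension at most $2$. Its sum is essential in $Y$ and embeds into $P^2$. Hence $Y$ is isomorphic to a summand of $P^2$, and so it is a space. If $\omega:Y\to E'$ is evaluation at $1$, then $\pi(h)=\omega h\iota$.

Let $U\subset\cR\oplus\wh Y$ be the invariant subspace generated by the vectors $(\xi,\iota\xi)$ with $\xi\in W_0$. By \eqref{compress}, $p\xi=p'\omega\zeta$ for all $(\xi,\zeta)\in U$. Let $U_1$ and $U_2$ be the projections of $U$ to the two summands. Then
$$
U_1/(U\cap\cR)\cong U_2/(U\cap\wh Y)
$$
as $A$-spaces. The map $p$ vanishes on $U\cap\cR$, but not on $U_1\supset W_0$. So these subquotients are non-zero.
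\end{proof}

\begin{proof}[Proof of Theorem~\ref{intertwine}]
Identify $Q_\infty$ with $\cR=Q'_\infty$ by means of $\Phi$. This preserves the rank function and identifies the centres of $Q$ and $Q'$ with one field $K$. Let $\mathcal S\subset\cR$ be the copy of $K_\infty$ coming from $Q_\infty$. Let $F\subset Q$ and $\gamma$ be as in Definition~\ref{gapdef}.

Given $\varepsilon>0$, choose $N=2^n$ so that every $u\in F$ is within $\varepsilon$ of $P=M_N(Q')$. The remaining steps of the inductive system identify $\cR$ with $P_\infty$. Let $\cT$ be the corresponding copy of $K_\infty$, which commutes with $P$. For $y\in\cT$ and $u\in F$ we have $\rk[u,y]\le2\varepsilon$. By Lemma~\ref{gapcons}(a), the distance from $y$ to $\mathcal S$ is at most $2\gamma|F|\varepsilon$. Since $\mathcal S$ commutes with $Q$, it follows that
$$
\nu(h)\le4\gamma|F|\varepsilon\qquad\text{for all }h\in Q .
$$

For small $\varepsilon$, Lemma~\ref{hankel} applies to $A=Q$. The $Q$-space $\cR$ is split by Lemma~\ref{gapcons}(b). So we obtain a $Q$-space $Y_1$ over $P$ such that $\wh Y_1$ has a non-zero $\cR$-isotypic subquotient.

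The invertible elements of $\cT$ are automorphisms of the $Q$-space $\wh Y_1$, and they span all the matrix algebras that define $\cT$. By Lemma~\ref{canon}, there is a non-zero isotypic subquotient $U'/U''$ with $U'$ and $U''$ invariant under these matrix algebras. By Lemma~\ref{rational}, $U'=\wh{L'}$ and $U''=\wh{L''}$ for subspaces $L''\subset L'\subset Y_1$, which are necessarily $Q$-invariant. Thus $Y_2=L'/L''$ is a non-zero $Q$-space over $P$, and $Y_2\otimes_P\cR$ is isotypic.

Finally put $Y=Y_2e_{11}$, where $e_{11}\in M_N(K)\subset P$ is a matrix unit. This is a non-zero $Q$-space over $Q'$, and $Y\otimes_{Q'}\cR\cong(Y_2\otimes_P\cR)^N$ is isotypic. The simple ring $Q$ embeds into $\End_{Q'}(Y)$, which is Morita equivalent to $Q'$.
\end{proof}

\section{General form of ring isomorphisms}

We first show that isotypic bimodules descend from $Q_\infty$ to $Q$.

\begin{lemma}\label{descent}
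Let $Q$ have spectral gap, and let $Z$ be a $Q$-space over $Q$. If $Z\otimes_QQ_\infty$ is $Q_\infty$-isotypic, then $Z\cong Q^l$ as a bimodule, for some $l$.
\end{lemma}

\begin{proof}
There is a surjection of $Q$-spaces $(Q_\infty)^m\to Z\otimes_QQ_\infty$. Given $\eta>0$, approximate it within $\eta$ by a map defined over some $M_N(Q)$. This yields a map $g:Q^{mN}\to Z^N$ of spaces over $Q$ such that
$$
\rk g\ge N(d(Z)-\eta),\qquad\rk(gx-xg)\le2N\eta\quad(x\in Q).
$$
Apply Lemma~\ref{fland} to the family of maps $gx-xg$, and let $U\subset Q^{mN}\oplus Z^N$ be the invariant subspace in \eqref{graph}. Its projection to $Z^N$ contains $gX_0$, so it has dimension at least $N(d(Z)-3\eta)$. Its intersection with $Z^N$ lies in $X_1$, so it has dimension at most $2N\eta$. The quotient of these two subspaces is isomorphic to a subquotient of $Q^{mN}$. Hence $Z^N$ has a $Q$-isotypic subquotient of dimension at least $N(d(Z)-5\eta)$.

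By Lemma~\ref{canon} we may take this subquotient to be defined by a $GL_N(K)$-invariant pair of subspaces. Such a pair has the form $(Z'')^N\subset(Z')^N$. So $Z$ has a $Q$-isotypic subquotient of dimension at least $d(Z)-5\eta$. Here $\eta$ is arbitrary, and by Lemma~\ref{canon} the supremum of these dimensions is attained. Thus $Z$ itself is $Q$-isotypic, which means that $Z\cong Q^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An isomorphism of the geometries comes from a ring isomorphism $\Phi:Q_\infty\to Q'_\infty$. As before, we use $\Phi$ to identify both rings with one ring $\cR$, whose centre is $K$. Apply Theorem~\ref{intertwine} to $\Phi$ and to $\Phi^{-1}$. We get a $Q$-$Q'$-bimodule $Y$ and a $Q'$-$Q$-bimodule $Y'$. Put $Z=Y\otimes_{Q'}Y'$. It is non-zero, because $Q'$ is simple and so $Y$ is a generator.

The $Q'$-space $Y'\otimes_Q\cR$ is a summand of some $\cR^m$. Hence the $Q$-space $Z\otimes_Q\cR$ is a summand of $(Y\otimes_{Q'}\cR)^m$, and it is isotypic. By Lemma~\ref{descent}, $Z\cong Q^l$. The ring $B=\End_{Q'}(Y)$ is simple, so it acts faithfully on $Z$. We obtain inclusions
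$$
Q\otimes1\subset B\subset\End_Q(Z)=Q\otimes_KM_l(K).
$$
Every $Q$-sub-bimodule of $Q\otimes_KM_l(K)$ has the form $Q\otimes_KC$. Therefore
\begin{equation}\label{BC}
\End_{Q'}(Y)=Q\otimes_KC
\end{equation}
for a subalgebra $C\subset M_l(K)$. Since $B$ is simple with centre $K$, so is $C$. This proves the necessity in (a).

For (b), note that $C$ is a matrix algebra over $K$ when $K$ is algebraically closed. The rest of the argument uses only this fact. Replace $Y$ by its image under a minimal idempotent of $C$. Then $\End_{Q'}(Y)=Q$ is a division ring, so $Y$ is one-dimensional over $Q'$. The left action of $Q$ on $Y$ is therefore given by an isomorphism $\theta:Q\to Q'$. The $Q$-space $Y\otimes_{Q'}\cR$ is isotypic of dimension $1$, so it is isomorphic to $\cR$. This means that there is an invertible $a\in\cR$ with
$$
\Phi(x)=a\theta(x)a^{-1},\qquad x\in Q .
$$
The isomorphism $a^{-1}\Phi(\cdot)a$ maps $Q$ onto $Q'$. By Lemma~\ref{gapcons}(a) it maps the commutant $K_\infty$ onto the commutant $K'_\infty$. Let $\psi$ be this restriction. This proves (b).

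It remains to prove the sufficiency in (a), which follows from known results. Suppose that an irreducible continuous ring contains $Q$ and a copy of the $K$-algebra $K_\infty$, which commute and generate a dense $K$-subalgebra. Then the ring is isomorphic to $Q_\infty$, because $\varinjlim M_{2^n}(Q)$ is simple and has a unique rank function. We use this remark twice.

First, $C_\infty\cong K_\infty$ as $K$-algebras \cite{DH}. Indeed, $C\otimes C^{\rm op}$ is a matrix algebra, the infinite product $C\otimes C^{\rm op}\otimes C\otimes\cdots$ can be bracketed in two ways, and by \cite{Hal} the sizes of the matrices do not matter. Hence $(Q\otimes_KC)_\infty\cong Q_\infty$.

Second, let $e\in M_m(Q)$ be a non-zero idempotent, and choose an idempotent $f\in M_m(K_\infty)$ of the same rank. Then
$$
(eM_m(Q)e)_\infty=eM_m(Q_\infty)e\cong fM_m(Q_\infty)f .
$$
The last ring is densely generated by $Q$ and $fM_m(K_\infty)f$. The algebra $fM_m(K_\infty)f$ is a non-discrete simple completion of an ultramatricial $K$-algebra, so it is isomorphic to $K_\infty$ by \cite[Theorem 2.2]{AC}. Thus $Q_\infty$ depends only on the Morita equivalence class of $Q$.
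\end{proof}

\begin{proof}[Proof of Corollary~\ref{skew}]
(a) Both rings have spectral gap by Theorem~\ref{gap}. It suffices to show that the algebra $C$ in \eqref{BC} is a matrix algebra over $K$. Write $C=M_j(C_0)$, where $C_0$ is a division algebra. The ring $K(G)\otimes_KC_0$ embeds into $C_0((G))$ and has finite dimension over $K(G)$. So it is a division ring, and \eqref{BC} shows that it is isomorphic to $K(H)$.

A non-zero element of $K((H))$ which is algebraic over $K$ has its leading term in $K$. Otherwise its powers would have linearly independent leading terms. Subtracting the leading term gives another algebraic element, which must be zero. Thus every element of $K(H)$ which is algebraic over the centre is central. Hence $C_0=K$.

(b) Free groups of rank at least two are bi-orderable and not inner amenable. By (a), we need only the known fact that the ring $D=K(F_n)$ determines $n$. We recall the reason. The ring $D$ is the universal localization of the free algebra on $n$ generators at its full matrices \cite{Lewin,Cohn}. So a $K$-derivation of $D$ into a bimodule can be prescribed freely on these generators, and is determined by its values there. Equivalently, the kernel of the multiplication $D\otimes_KD^{\rm op}\to D$ is a free module of rank $n$ over $D\otimes_KD^{\rm op}$. The last ring maps unitally to the division ring $K((F_n\times F_n))$. So the rank of a free module over it is well defined.

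(c) For a prime $p$ put $B_p=\langle x,y\mid xyx^{-1}=y^p\rangle=\mathbb Z[1/p]\rtimes\mathbb Z$. For a set $\Sigma$ of primes, let $G_\Sigma$ be the free product of $F_2$ and the groups $B_p$, $p\in\Sigma$. It is bi-orderable by \cite{Vin}. It is not inner amenable, because $F_2$ acts by conjugation on $G_\Sigma\setminus\{1\}$ with cyclic stabilizers. In view of (a), it suffices to prove the following claim. A prime $p$ belongs to $\Sigma$ if and only if the multiplicative group of $K(G_\Sigma)$ contains elements $x,y$ with $xyx^{-1}=y^p$ and $y$ of infinite order.

One implication is clear. For the other, take such $x$ and $y$. Passing to leading terms is a homomorphism into $K^\times\times G_\Sigma$. Suppose that the leading term of $y$ is a scalar $\lambda$. Then $\lambda^{p-1}=1$. So $y^{p-1}=1+u$, where $u\ne0$ is supported on elements greater than the identity of $G_\Sigma$. Comparing leading coefficients in $xux^{-1}=(1+u)^p-1$ gives $p=1$ in $K$, which is false.

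Hence there are $g,k\in G_\Sigma$ with $g\neq1$ and $kgk^{-1}=g^p$. Comparing cyclically reduced lengths, we see that $g$ is conjugate into a free factor. After conjugation, $g$ and $k$ lie in the same free factor. The relation is impossible in $F_2$, and in $B_q$ it forces $p$ to be a power of $q$. So $p\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{factors}]
The rings $S(\cM)$ and $S(\cN)$ have centre $\C$, and they have spectral gap by Theorem~\ref{gap}(a). By Theorem~\ref{main}(a), their geometries $CG$ are isomorphic if and only if the rings are Morita equivalent. This happens precisely when $S(\cM)\cong S(\cN^t)$ as rings for some $t>0$. By \cite[Theorem 1.4]{AK}, the last condition is equivalent to the existence of a real $\ast$-isomorphism from $\cM$ onto $\cN^t$.
\end{proof}

\end{document}
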